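# The lateral Cauchy problem for the linearized Navier–Stokes equations: critical drifts, the sharp Hölder exponent, and nonuniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove uniqueness in the lateral Cauchy problem for the linearized Navier–Stokes equations with coefficients in the scale-invariant class $L^2_tL^\infty_x$. Hölder stability holds outside a set of times of arbitrarily small measure. For coefficients bounded by $K$, it holds on every interior time interval with exponent $e^{-CK}$, and this exponential dependence is optimal. In three dimensions, uniqueness fails for a stationary drift belonging to $L^r$ for every $r<\infty$.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded $C^2$ domain, let $\Gamma\subset\partial\Omega$ be nonempty and relatively open, and put $Q=\Omega\times(0,T)$. With the viscosity normalized to one, consider
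$$\partial_tv-\Delta v+(A\cdot\nabla)v+(v\cdot\nabla)B+\nabla p=F,\qquad \operatorname{div}v=0\quad\text{in }Q.\tag{1.1}$$
We write $(\nabla v)_{ij}=\partial_jv_i$, $2Dv=\nabla v+\nabla v^T$, $\operatorname{curl}v=\nabla v-\nabla v^T$ and $\sigma(v,p)=2Dv-pI$. The lateral Cauchy problem is to recover $v$ from $v$ and $\sigma(v,p)\nu$ on $\Gamma\times(0,T)$, where $\nu$ is the outer normal.

### Previous results

* Fabre and Lebeau [5] proved unique continuation for bounded drifts; see also Fabre [4].
* Bellassoued, Imanuvilov and Yamamoto [2] proved a Carleman estimate and Hölder stability for the lateral Cauchy problem when $A\in W^{2,\infty}(Q)$ and $\nabla B\in L^\infty(Q)$. They assume a priori bounds on $v$, $\nabla v$, $\partial_tv$ and $p$. Boulakia [3] treated $A=B=0$.
* Imanuvilov, Lorenzi and Yamamoto [6] eliminated the pressure from the estimate, for smooth $A,B$, using boundary values of $\nabla_{x,t}\operatorname{curl}v$.
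* Badra, Caubet and Dardé [1] proved Hölder and logarithmic stability for the stationary system with bounded $A$.
* Regbaoui [13], Lin, Uhlmann and Wang [9], and, in the nonstationary case, Lin and Wang [10] proved strong unique continuation, allowing a singularity at one spatial point. The papers [9, 10] contain interior three-ball and three-cylinder inequalities.

In these works the drift is locally bounded away from at most one spatial point. To my knowledge, the following results are new: uniqueness and stability in the critical class $L^2_tL^\infty_x$, the optimal dependence of the Hölder exponent on the drift, and nonuniqueness when $L^\infty_x$ is replaced by any $L^r_x$ with $r<\infty$.

### Results

Assume that $A,B$ are measurable and that $\|A(t)\|_{L^\infty(\Omega)}$ and $\|B(t)\|_{L^\infty(\Omega)}$ belong to $L^2(0,T)$. We interpret the lower order terms as
$$\mathcal Bv=(A\cdot\nabla)v+\operatorname{div}(B\otimes v),$$
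where divergences of matrices are taken by rows. Fix any $A^0,B^0\in L^\infty(0,T;W^{1,\infty}(\mathbb R^n))$, for instance zero, and set
$$a(t)=\|(A-A^0)(t)\|_{L^\infty(\Omega)}+\|(B-B^0)(t)\|_{L^\infty(\Omega)},$$
$$N(v;\mathcal Q)=\|\nabla v\|_{L^2(\mathcal Q)}+\|(1+a)v\|_{L^2(\mathcal Q)}.$$
The quantity $N(v;Q)$ is finite on the energy class $L^\infty_tL^2_x\cap L^2_tH^1_x$.

A *weak solution with traction* $\tau$ is a divergence-free $v$ with $N(v;Q)<\infty$ such that
$$\int_Q\big[-v\cdot\partial_t\varphi+(2Dv-B\otimes v):\nabla\varphi+(A\cdot\nabla)v\cdot\varphi\big]=\int_QF\cdot\varphi+\int_0^T\langle\tau,\varphi\rangle_\Gamma\tag{1.2}$$
for all smooth divergence-free $\varphi$ with compact support in $(\Omega\cup\Gamma)\times(0,T)$. For regular solutions, $\tau=\sigma(v,p)\nu-(v\cdot\nu)B$. The size of the data is
$$G=\|F\|_{L^2(Q)}+\|v\|_{L^2_tH^{1/2}(\Gamma)}+\|\partial_tv\|_{L^2_tH^{-1/2}(\Gamma)}+\|\tau\|_{L^2_tH^{-1/2}(\Gamma)}.$$
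Each boundary norm has one spatial derivative fewer than in [2]. Throughout, $\Omega_0\subset\Omega$ is open and $\overline{\Omega_0}\subset\Omega\cup\Gamma$.

**Theorem 1.** *There is $C_0=C_0(\Omega,\Gamma,\Omega_0)$ with the following properties.*

*(a) Let $K\ge1$, and let $E\subset(0,T)$ be a compact set such that*
$$\lim_{\delta\to0}\ \sup_{t\in E}\ \frac1\delta\int_{t-\delta}^{t+\delta}(a-K)_+^2=0.\tag{1.3}$$
*Then every weak solution satisfies*
$$N(v;\Omega_0\times E)\le C\,\big(N(v;Q)+G\big)^{1-\theta}G^\theta,\qquad\theta=e^{-C_0K},\tag{1.4}$$
*with $C$ independent of $v,F,\tau$. If $a\le K$, every compact $E$ is allowed, and $C$ depends on the coefficients only through $K$ and the norms of $A^0,B^0$.*

*(b) For arbitrary $A,B\in L^2_tL^\infty_x$, one can choose $K$ and $E$ satisfying (1.3) with $|(0,T)\setminus E|$ arbitrarily small. In particular, $G=0$ implies $v=0$ in $Q$.*

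The pressure does not enter (1.4). For strong solutions we obtain the following extension of [2, Theorem 2]. Here $H^{2,1}=L^2_tH^2_x\cap H^1_tL^2_x$ and $H^{1,0}=L^2_tH^1_x$.

**Corollary 2.** *Let $A,\nabla B\in L^\infty(Q)$, and let $(v,p)\in H^{2,1}(Q)\times H^{1,0}(Q)$ solve (1.1). Put*
$$G_1=\|F\|_{L^2(Q)}+\|v\|_{L^2_tH^{3/2}(\Gamma)}+\|\partial_tv\|_{L^2_tH^{-1/2}(\Gamma)}+\|\sigma(v,p)\nu\|_{L^2_tH^{1/2}(\Gamma)}$$
*and $M_1=\|v\|_{H^{1,0}(Q)}+\|p\|_{L^2(Q)}+G_1$. For $\epsilon>0$ and $Q_0=\Omega_0\times(\epsilon,T-\epsilon)$,*
$$\|v\|_{H^{2,1}(Q_0)}+\|p\|_{H^{1,0}(Q_0)}\le CM_1^{1-\theta}G_1^\theta,\qquad\theta=e^{-C_0'(1+\|A-A^0\|_{L^\infty(Q)})},$$
*where $C_0'=C_0'(\Omega,\Gamma,\Omega_0)$.*

If $A$ is continuous on $\overline Q$, we can arrange $\|A-A^0\|_\infty\le1$, so that $\theta$ depends only on the geometry. Part (b) of the next theorem shows that (1.4) has no such exponent uniformly over bounded drifts.

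**Theorem 3.** *Let $n=3$ and $B=F=A^0=B^0=0$.*

*(a) Let $H$ be an open half-space whose boundary meets $\Omega$. There is a time-independent solution of (1.1) such that*
$$A\in L^r(\Omega),\qquad(v,p)\in W^{2,r}(\Omega)\times W^{1,r}(\Omega)\qquad\text{for all }r<\infty,$$
*$(v,p)=0$ in $\Omega\cap H$, and $v\not\equiv0$.*

*(b) Suppose $\Omega_0$ is not contained in the closed convex hull of $\Gamma$. There are geometric constants $C_*,c_*>0$ with the following property. If $|E|>0$ and the inequality in (1.4) holds, with some $C$ and $\theta\in(0,1)$, for all time-independent $A$ with $\|A\|_\infty\le K$, then $\theta\le C_*e^{-c_*K}$.*

Thus, in three dimensions, **among the Serrin classes $L^q_tL^r_x$ with $2/q+3/r\le1$, uniqueness for arbitrary $\Gamma$ holds exactly when $r=\infty$.** As in [2], drifts are not required to be divergence-free, and those in Theorem 3 are not claimed to be.

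### Methods

We use the reduction to velocity and vorticity found in [6, 9]. Carleman estimates with sources in negative Sobolev spaces appear in [5, 7], and adapting the convexity of a weight to the coefficients is an idea used by Koch and Tataru [8]. Our weight lives on time intervals of length comparable to $1/s$ and has time convexity comparable to $s^3a(t)^2$ where $a$ is large.

The counterexamples glue harmonic modes of increasing frequency, following Pliś [12] and Miller [11]. The new device is to use a meromorphic function and cover its poles by thin waves oscillating in the third direction.

Balls of radius $r$ are denoted by $\mathbb B_r$.

## 2. The Carleman estimate

Fix bounded open sets $D_0\Subset D\subset\mathbb R^n$ and a smooth function $d$ without critical points in $\overline D$. Let $C_d=\max_{\overline D}|d''|$, and choose $\lambda$ with $\lambda|\nabla d|^2\ge2C_d+1$ on $D$. Let $\phi$ be smooth on $\mathbb R^n$, with bounded derivatives, and equal to $e^{\lambda d}$ on $D$. Constants in this section depend only on these choices.

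Our weight is $\Phi=s\phi(x)+h(t)$, where $h\in W^{2,1}_{loc}(\mathbb R)$ and, for some $m(t)\ge0$,
$$\int_{\mathbb R}m\le\frac1s,\qquad|h'|\le c_0s^2,\qquad h''\ge s^3(m-c_0).\tag{2.1}$$
Put $\mathcal L=-e^{s\phi}\Delta e^{-s\phi}$ and $P=e^\Phi(\partial_t-\Delta)e^{-\Phi}=\partial_t+\mathcal L-h'$. For integers $k$, define
$$|u|_k=\|(s^2-\Delta)^{k/2}u\|_{L^2(\mathbb R^n)},\qquad\|u\|_k^2=\int_{\mathbb R}|u(t)|_k^2\,dt,$$
$$\|f\|_*=\inf_{f=f_1+f_2}\Big(\|f_1\|_{-2}+\int_{\mathbb R}|f_2(t)|_{-1}\,dt\Big).$$
Multiplication by a fixed smooth function that is bounded with all its derivatives is bounded in these norms, uniformly for $s\ge1$. Also $s|u|_{k-1}\le|u|_k$ and $|e^\Phi\nabla u|_{k-1}\le C|e^\Phi u|_k$.

**Lemma 4.** *There are $c_0,s_0,C>0$ such that, if $s\ge s_0$ and (2.1) holds, then*
$$|w|_0\le Cs^{1/2}|\mathcal Lw|_{-2}\tag{2.2}$$
*for $w\in L^2(\mathbb R^n)$ supported in $D_0$, and*
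$$\|w\|_0+s\|\sqrt m\,w\|_{-1}\le Cs^{1/2}\|Pw\|_*\tag{2.3}$$
*for $w\in L^2(\mathbb R^{n+1})$ supported in $D_0\times\mathbb R$.*

*Proof. Step 1.* Let $u\in C_c^\infty(D\times\mathbb R)$ be real. Write $P=S+S'$, where
$$S=-\Delta-s^2|\nabla\phi|^2-h',\qquad S'=\partial_t+2s\nabla\phi\cdot\nabla+s\Delta\phi.$$
Integration by parts gives
$$2(Su,S'u)=\int4s\,\phi''(\nabla u,\nabla u)+\big(4s^3\phi''(\nabla\phi,\nabla\phi)+h''-s\Delta^2\phi\big)u^2.$$
With $\psi=4C_d\lambda\phi$, we also have
$$\|Su\|_0^2\ge(Su,s\psi u)-Cs^2\|u\|_0^2\ge\int s\psi|\nabla u|^2-\big(s^3\psi(|\nabla\phi|^2+c_0)+Cs^2\big)u^2.$$
Add these relations and use $\phi''=\lambda\phi(\lambda\nabla d\otimes\nabla d+d'')$. The terms in $\nabla u$ have a nonnegative sum. The coefficient of $u^2$ is at least
$$s^3\big(4\lambda\phi|\nabla\phi|^2(\lambda|\nabla d|^2-2C_d)+m-Cc_0\big)-Cs^2.$$
Hence, for small $c_0$ and large $s$,
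$$s^{3/2}\|\sqrt{1+m}\,u\|_0\le C\|Pu\|_0.\tag{2.4}$$
By density and Fatou's lemma, this extends to $u\in H^{2,1}(\mathbb R^{n+1})$ with spatial support in a compact subset of $D$.

*Step 2.* Write $P=P_0+R$ with $P_0=\partial_t+s^2-\Delta$, so that $|Ru|_{k-1}\le Cs|u|_k$. The energy estimate for the forward inverse of $P_0$ reads
$$\|P_0^{-1}f\|_0+\sup_t|P_0^{-1}f|_{-1}\le C\|f\|_*.$$
It remains true when all Sobolev indices are shifted by the same amount. Put
$$X=\|Pw\|_*,\quad z_1=P_0^{-1}Pw,\quad z_2=-P_0^{-1}Rz_1,\quad z=z_1+z_2,\quad u=w-z.$$
Then
$$\|z\|_0+\sup_t|z|_{-1}\le CX,\qquad\|z_2\|_1\le CsX,\qquad\|Pu\|_0=\|Rz_2\|_0\le Cs^2X.$$
The identity $u=P_0^{-1}(Pu-Ru)$ first gives $\|u\|_1\le Cs(X+\|w\|_0)$, and then $u\in H^{2,1}$.

Take $\chi\in C_c^\infty(D)$ equal to one on $D_0$. Since $\|[P,\chi]u\|_0\le C\|u\|_1$, estimate (2.4) yields
$$\|\sqrt{1+m}\,\chi u\|_0\le Cs^{1/2}X+Cs^{-1/2}\|w\|_0.$$
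Moreover $s\|\sqrt m\,\chi z\|_{-1}\le Cs^{1/2}X$, because $\int m\le1/s$. As $w=\chi u+\chi z$, this proves (2.3) for large $s$.

The same two steps, with $t,h,m$ omitted, prove (2.2). ∎

**Proposition 5 (Carleman estimate).** *There is $\varepsilon_0\in(0,1)$ with the following property. Assume $s\ge s_0$, (2.1), and*
$$\|A(t)\|_\infty+\|B(t)\|_\infty\le\varepsilon_0\sqrt{1+m(t)}.$$
*Let the vector field $u$ and the matrix field $w$ have compact support in $D_0\times\mathbb R$, with $w,\ \nabla u,\ \sqrt{1+m}\,u\in L^2$. If*
$$\Delta u=\operatorname{div}w+g,\qquad(\partial_t-\Delta)w+\operatorname{curl}\mathcal Bu=f,$$
*then*
$$\|e^\Phi u\|_1+s\|\sqrt m\,e^\Phi u\|_0+s^{1/2}\|e^\Phi w\|_0\le Cs\|e^\Phi f\|_*+Cs^{1/2}\|\sqrt{1+m}\,e^\Phi g\|_{-1}.\tag{2.5}$$

*Proof.* We may assume that the right side is finite. Put $V=e^\Phi u$, $W=e^\Phi w$, $\gamma(t)=|e^\Phi g|_{-1}$, and
$$\mathcal E=\|W\|_0+s\|\sqrt m\,W\|_{-1},\qquad\mathcal G=\|\sqrt{1+m}\,\gamma\|_{L^2(\mathbb R)}.$$
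Since $(A\cdot\nabla)u\in L^1_tL^2_x$ and $B\otimes u\in L^2$, estimate (2.3) shows that $\mathcal E<\infty$.

For almost every $t$, the elliptic equation, (2.2), and the bound $|V|_1\le|\mathcal LV|_{-1}+Cs|V|_0$ give
$$s|V|_0\le Cs^{1/2}(s|W|_{-1}+\gamma),\qquad|V|_1\le C(s|V|_0+|W|_0+\gamma).$$
Consequently,
$$\|V\|_1+s\|\sqrt{1+m}\,V\|_0\le Cs^{1/2}(\mathcal E+\mathcal G).\tag{2.6}$$
The term containing $B$ therefore satisfies
$$\|e^\Phi\operatorname{curl}\operatorname{div}(B\otimes u)\|_{-2}\le C\varepsilon_0\|\sqrt{1+m}\,V\|_0\le C\varepsilon_0s^{-1/2}(\mathcal E+\mathcal G).$$

For $f_A=e^\Phi\operatorname{curl}((A\cdot\nabla)u)$ we have $|f_A|_{-1}\le C\varepsilon_0(\alpha_1+\alpha_2)$, where
$$\alpha_1=\sqrt{1+m}\,(s|V|_0+\gamma)+|W|_0,\qquad\alpha_2=\sqrt m\,|W|_0.$$
Split $f_A(t)$ in the proportion $\alpha_1(t):\alpha_2(t)$. By (2.6) and $\int m\le1/s$,
$$\|f_A\|_*\le C\varepsilon_0\big(s^{-1}\|\alpha_1\|_{L^2}+\|\alpha_2\|_{L^1}\big)\le C\varepsilon_0s^{-1/2}(\mathcal E+\mathcal G).$$
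Now (2.3) gives $\mathcal E\le Cs^{1/2}\|e^\Phi f\|_*+C\varepsilon_0(\mathcal E+\mathcal G)$. Choose $\varepsilon_0$ small, absorb $\mathcal E$, and apply (2.6). ∎

## 3. Uniqueness and stability

An *interior solution* in a cylinder is a divergence-free $v$ with finite $N$ such that
$$\operatorname{curl}(\partial_tv-\Delta v+\mathcal Bv-F)=0,\qquad F\in\mathcal F:=L^2_tH^{-1}_x+L^1_tL^2_x.$$
In Lemma 6 and Proposition 7, $a\in L^2$ may be any majorant of $\|A-A^0\|_{L^\infty_x}+\|B-B^0\|_{L^\infty_x}$.

### Propagation of smallness

**Lemma 6.** *There are $\varepsilon,\eta,c_1\in(0,1)$ and $\Lambda\ge2$, depending only on $n$, with the following property. Let $s\ge s_1$, $J=(-\Lambda/s,\Lambda/s)$, and*
$$s\int_J(a-\varepsilon)_+^2\le\varepsilon^2\eta.\tag{3.1}$$
*Then every interior solution in $\mathbb B_4\times J$ satisfies*
$$N\big(v;\mathbb B_2\times(-\tfrac1s,\tfrac1s)\big)\le Ce^{3s}\big(N(v;\mathbb B_1\times J)+\|F\|_{\mathcal F}\big)+Ce^{-c_1s}N(v;\mathbb B_4\times J).$$
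*Here $s_1$ and $C$ depend only on $n$ and bounds for the norms of $A^0,B^0$.*

*Proof.* **The weight.** Take $D_0=\{\frac12<|x|<4\}$, $D=\{\frac14<|x|<5\}$ and $\phi=e^{-\lambda|x|^2}$. Write $\phi_r=e^{-\lambda r^2}$ and $\varepsilon=\varepsilon_0/2$. Choose $\Lambda$ large and then $\eta$ small, so that
$$\frac{24}\Lambda+\eta\le c_0,\qquad\frac{12}{\Lambda^2}+\eta\Lambda\le\frac{\phi_2-\phi_3}2.$$
Define
$$m=\varepsilon^{-2}(a-\varepsilon)_+^2\mathbf 1_J,\qquad h''=s^3(m-24\Lambda^{-2}\mathbf 1_J),\qquad h(0)=h'(0)=0.$$
Then (2.1) holds. On $J$ we have $a\le\varepsilon_0\sqrt{1+m}$, $\ 1+a\asymp\sqrt{1+m}$, and
$$0\le h(t)+12\Lambda^{-2}s^3t^2\le\eta\Lambda s.$$

Let $\Sigma$ be the complement in $\mathbb B_4\times J$ of $\{1\le|x|\le3,\ |t|\le\Lambda/(2s)\}$. The last inequality gives:

* $\Phi\le2s$ on $\mathbb B_4\times J$;
* $\Phi\le s(\phi_3+\eta\Lambda)$ on $\Sigma\setminus(\mathbb B_1\times J)$;
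* $\Phi\ge s(\phi_2-12\Lambda^{-2})>0$ on $\mathcal Q=(\mathbb B_2\setminus\mathbb B_1)\times(-1/s,1/s)$.

**The equations.** Let $\omega=\operatorname{curl}v$, and let $\mathcal B^1$ be the operator with coefficients $A^1=A-A^0$ and $B^1=B-B^0$. Since
$$(A^0\cdot\nabla)v=\omega A^0+\nabla(A^0\cdot v)-(\nabla A^0)^Tv,$$
we have
$$\Delta v=\operatorname{div}\omega,\qquad(\partial_t-\Delta)\omega+\operatorname{curl}\mathcal B^1v=\operatorname{curl}(F-F^0),\qquad|F^0|\le C(|\omega|+|v|).$$
Choose $\chi\in C_c^\infty(D_0\times J)$ equal to one on $(\mathbb B_4\times J)\setminus\Sigma$, with bounded spatial derivatives and $|\partial_t\chi|\le Cs$. We apply Proposition 5 to $u=\chi v$, $w=\chi\omega$ and $\mathcal B^1$, whose coefficients we extend by zero.

The error $g=2(\nabla v)\nabla\chi+v\Delta\chi-\omega\nabla\chi$ is a sum of spatial derivatives of order at most one of functions bounded by $C|v|\mathbf 1_\Sigma$. Next,
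$$\mathcal B^1(\chi v)=\chi\mathcal B^1v+(A^1\cdot\nabla\chi)v+(v\cdot\nabla\chi)B^1.$$
It follows that $f=\chi\operatorname{curl}F-\operatorname{curl}(\chi F^0)+f'+f''$, where:

* $f'$ is a sum of spatial derivatives of order at most one of functions bounded by $Cs(|\nabla v|+(1+a)|v|)\mathbf 1_\Sigma$;
* $|f''|\le Ca|\nabla v|\mathbf 1_\Sigma$.

We estimate $e^\Phi f'$ in $\|\cdot\|_{-2}$, and $e^\Phi f''$ in $L^1_tL^2_x$ using $\|a\|_{L^2(J)}\le C$. The term
$$s\|e^\Phi\operatorname{curl}(\chi F^0)\|_{-2}\le C(\|e^\Phi w\|_0+\|e^\Phi u\|_0)$$
is absorbed by the left side of (2.5) for large $s$. Hence
$$e^{s(\phi_2-12\Lambda^{-2})}N(v;\mathcal Q)\le Cse^{2s}\big(N(v;\mathbb B_1\times J)+\|F\|_{\mathcal F}\big)+Cse^{s(\phi_3+\eta\Lambda)}N(v;\mathbb B_4\times J).$$
The lemma follows with $c_1=(\phi_2-\phi_3)/4$. ∎

**Proposition 7.** *Let $\widetilde\Omega$ be a bounded domain containing a ball $\mathbb B$, and let $\Omega'\Subset\widetilde\Omega$. Assume (1.3). For an interior solution in $\widetilde Q=\widetilde\Omega\times(0,T)$, put*
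$$G'=N(v;\mathbb B\times(0,T))+\|F\|_{\mathcal F},\qquad M=N(v;\widetilde Q)+G'.$$
*Then $N(v;\Omega'\times E)\le CM^{1-\theta}G'^{\,\theta}$, where $\theta=e^{-C_0K}$ and $C_0=C_0(\widetilde\Omega,\mathbb B,\Omega')$.*

*Proof.* By compactness, the center $x_0$ of $\mathbb B$ can be joined to every point of $\overline{\Omega'}$ by a path of uniformly bounded length that stays at distance greater than $4r_0$ from $\partial\widetilde\Omega$. We may assume $0<r_0\le\varepsilon$ and $\mathbb B_{r_0}(x_0)\subset\mathbb B$. Put $r=r_0/K$. Along such a path choose $x_0,\dots,x_l$, ending at the given point, with $|x_j-x_{j-1}|\le r$. The integer $l$ can be fixed, and bounded by a geometric constant times $K$.

Let $c_2=c_1/2$ and $q=1+4/c_2$. For large $s$, set
$$s_j=q^{l-j}s,\qquad E_j=\{t:\operatorname{dist}(t,E)\le(l-j)\Lambda r^2/s\},\qquad X_j=N(v;\mathbb B_r(x_j)\times E_j).$$
For $j\ge1$ and $t_1\in E_j$, apply Lemma 6 with parameter $s_j$ to $v(x_{j-1}+rx,t_1+r^2t)$. The rescaled majorant is $ra(t_1+r^2t)$. Since $rK\le\varepsilon$, condition (3.1) follows from
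$$s_j\int_{|t-t_1|<\Lambda r^2/s_j}(a-K)_+^2\le\varepsilon^2\eta.$$
The interval of integration lies in $E_{j-1}$, and within distance $l\Lambda r^2/s$ of a single point of $E$. Thus (1.3) gives this condition for all $j$ and $t_1$ once $s\ge\bar s$, with $\bar s$ independent of $v$.

Cover $E_j$ by $O(s_j)$ intervals of radius $r^2/s_j$ centered in $E_j$. We obtain
$$X_j\le Ce^{4s_j}(X_{j-1}+\|F\|_{\mathcal F})+Ce^{-c_2s_j}M.$$
Since $4s_j-c_2s_{j-1}=-c_2s_j$ and $s_1+\dots+s_l\le q^ls$, induction gives
$$X_l\le C\big(e^{4q^ls}G'+e^{-c_2s}M\big)\qquad(s\ge\bar s).$$
Take $s=\bar s+(c_2+4q^l)^{-1}\log(M/G')$, or let $s\to\infty$ if $G'=0$. This gives the estimate for $X_l$ with exponent $c_2/(c_2+4q^l)\ge e^{-C_0K}$. The exponent may be decreased because $G'\le M$. Finally, cover $\overline{\Omega'}$ by finitely many balls $\mathbb B_r(x_l)$. ∎

### Proof of Theorem 1

(a) Let $\mathcal U$ be a nonempty finite union of balls centered on $\Gamma$ that covers $\overline{\Omega_0}\cap\partial\Omega$ and satisfies $\overline{\mathcal U}\cap\partial\Omega\subset\Gamma$. The domain $\widetilde\Omega=\Omega\cup\mathcal U$ contains $\overline{\Omega_0}$ and a ball $\mathbb B$ disjoint from $\overline\Omega$. Choose a smooth $\zeta$ equal to one on $\mathcal U$, with $\operatorname{supp}\zeta\cap\partial\Omega\subset\Gamma$.

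Take $\mathbb B_R\Supset\widetilde\Omega$ and put $\mathcal O=\mathbb B_R\setminus\overline\Omega$. Let $v^e(t)$ be harmonic in $\mathcal O$, equal to $\zeta v$ on $\partial\Omega$ and to zero on $\partial\mathbb B_R$. Harmonic extension maps $H^{1/2}$ to $H^1$ and, by duality with $H^2$ regularity, $H^{-1/2}$ to $L^2$.

Put $k=\mathbf 1_{\mathcal O}\operatorname{div}v^e$. Integration by parts gives $\|k\|_{H^{-1}(\mathbb B_R)}\le C\|\zeta v\|_{H^{-1/2}(\partial\Omega)}$, and the same holds for time derivatives. Hence
$$\|v^e\|_{L^2_tH^1_x}+\|\partial_tv^e\|_{L^2}+\|k\|_{L^2}+\|\partial_tk\|_{L^2_tH^{-1}_x}\le CG.\tag{3.2}$$
Solve $\Delta\psi=k$ with $\psi(t)\in H^1_0(\mathbb B_R)$. Both $v^e$ and $\nabla\psi$ are bounded by $CG$ in $L^2_tH^1_x\cap L^\infty_tL^2_x$, and hence in the norm $N$.

Extend $v,A,B$ from $\Omega$ to $\widetilde\Omega$ by $v^e,A^0,B^0$. The extension $\tilde v$ lies in $L^2_tH^1(\widetilde\Omega)$, and $\operatorname{div}\tilde v=k$. By (1.2), the equation
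$$\partial_t\tilde v-\operatorname{div}(2D\tilde v)+\mathcal B\tilde v=\widetilde F\tag{3.3}$$
holds against divergence-free test fields. Here $\langle\widetilde F,\varphi\rangle$ is the right side of (1.2) plus
$$\int_0^T\!\!\int_{\mathcal O}\partial_tv^e\cdot\varphi+(2Dv^e-B^0\otimes v^e):\nabla\varphi+(A^0\cdot\nabla)v^e\cdot\varphi.$$
This formula defines $\widetilde F\in L^2_tH^{-1}(\widetilde\Omega)$, with norm at most $CG$.

Therefore $\tilde v-\nabla\psi$ is an interior solution with force $\widetilde F-\mathcal B\nabla\psi$, and its data satisfy $G'\le CG$. Proposition 7 gives (1.4).

(b) The set $\{a>K\}$ has small measure when $K$ is large. By Lebesgue's differentiation theorem, the averages in (1.3) tend to zero at almost every point of $\{a\le K\}$. By Egorov's theorem, they do so uniformly on compact subsets of nearly full measure. If $G=0$, part (a) gives $v=0$ on all the corresponding sets $\Omega_0\times E$, and hence almost everywhere in $Q$. ∎

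### Proof of Corollary 2

Subtracting the spatial mean of $B$ does not change (1.1). We may thus take $B^0$ to be a bounded Lipschitz extension of $B$. Then $G\le CG_1$.

Keep the preceding notation. Choose open sets $\Omega_0\Subset\Omega_3\Subset\Omega_2\Subset\Omega_1\Subset\widetilde\Omega$, with $\Omega_1$ connected and containing a ball outside $\overline\Omega$. Let $I=[\epsilon/2,T-\epsilon/2]$. Theorem 1, with $K=1+\|A-A^0\|_\infty$, gives
$$X:=G_1+\|v\|_{L^2(I;H^1(\Omega_1\cap\Omega))}\le CM_1^{1-\theta}G_1^\theta.$$

Let $\tilde p$ be the zero extension of $p$. After adding $\nabla\tilde p$ to its left side, (3.3) holds against all test fields. Thus
$$\Delta\tilde p=\operatorname{div}(\widetilde F-\mathcal B\tilde v)-\partial_tk+2\Delta k.$$
By (3.2), this has norm at most $CX$ in $L^2(I;H^{-2}(\Omega_1))$.

Decompose $\tilde p(t)=p_1+p_2$ orthogonally in $L^2(\Omega_1)$, with $p_1\in\Delta H_0^2(\Omega_1)$ and $p_2$ harmonic. Then $\|p_1\|_{L^2(\Omega_1\times I)}\le CX$, and $p_2=-p_1$ on the exterior ball. The classical three-ball inequality for harmonic functions, iterated along chains of balls, and Hölder's inequality in time give
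$$\|\tilde p\|_{L^2(\Omega_2\times I)}\le CY,\qquad Y=M_1^{1-\theta'}X^{\theta'},$$
with a geometric exponent $\theta'$. Note that $X\le CY$.

In $\Omega$ we have $\Delta p=\operatorname{div}f$, where $f=F-\mathcal Bv$ is bounded by $CX$ in $L^2((\Omega_1\cap\Omega)\times I)$. On $\Gamma$, incompressibility gives
$$p=-\nu\cdot\sigma(v,p)\nu-2\operatorname{div}_\Gamma v,$$
where $\operatorname{div}_\Gamma v$ is the trace of the tangential gradient. So $\|\zeta p\|_{L^2_tH^{1/2}(\partial\Omega)}\le CG_1$. The local energy estimate for the Dirichlet problem now bounds $\nabla p$ by $CY$ in $L^2((\Omega_3\cap\Omega)\times I)$.

Finally, $\partial_tv-\Delta v=f-\nabla p$. Subtract from $v$ the harmonic extension of $\zeta v|_{\partial\Omega}$ into $\Omega$, whose $H^{2,1}$ norm is at most $CG_1$. Multiply by a cutoff supported in the interior of $\Omega_3\times I$ and equal to one on $Q_0$. The $H^{2,1}$ estimate for the Dirichlet heat equation gives $\|v\|_{H^{2,1}(Q_0)}\le CY$. This proves the corollary with exponent $\theta\theta'$. ∎

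## 4. Proof of Theorem 3

Write $x=(x_1,x_2,y)$ and $e_3=(0,0,1)$. For a real function $U$, use the classical Galerkin representation
$$v=\mathcal VU:=\nabla\partial_yU-(\Delta U)e_3,\qquad p=\partial_y\Delta U.$$
Then $\operatorname{div}v=0$ and $-\Delta v+\nabla p=(\Delta^2U)e_3$. It therefore suffices to solve
$$(\nabla v)A=-(\Delta^2U)e_3.\tag{4.1}$$
We first construct $U$ with $\Delta^2U$ suitably small. We then correct it so that $\Delta^2U$ vanishes wherever $\nabla v$ is nearly singular.

### Step 1. An algebraic lemma

For $0\le j\le7$, let $\vartheta_j=(\cos\frac{j\pi}4,\sin\frac{j\pi}4)$ and $\zeta_j=(i\vartheta_j,-1)\in\mathbb C^3$. Then $\zeta_j\cdot\zeta_j=0$. Given $b=(b_0,\dots,b_3)\in\mathbb C^4$, put $b_{j+4}=\overline{b_j}$ and define the real matrix
$$M_b(z)=\sum_{j=0}^7b_je^{\zeta_j\cdot z}\,\zeta_j\otimes\zeta_j,\qquad z\in\mathbb B_1\subset\mathbb R^3.$$
Let $\alpha\ge\beta$ be the two largest of $|b_0|,\dots,|b_3|$, and assume $\beta>0$.

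**Lemma 8.** *For each $\eta>0$ there is $\gamma>0$, independent of $b$, with the following property. For $z$ outside a subset of $\mathbb B_1$ of measure at most $\eta$, every real matrix $M'$ with $|M'-M_b(z)|\le\gamma\beta$ is invertible, and $|M'^{-1}e_3|\le1/(\gamma\alpha)$.*

*Proof.* By the Cauchy–Binet formula,
$$\det M_b(z)=\sum_{j<k<l}b_jb_kb_l\det(\zeta_j,\zeta_k,\zeta_l)^2e^{(\zeta_j+\zeta_k+\zeta_l)\cdot z}.$$
Up to sign, $\det(\zeta_j,\zeta_k,\zeta_l)$ is twice the area of the triangle $\vartheta_j\vartheta_k\vartheta_l$. Its square is thus positive.

Four planar unit vectors with sum zero form two opposite pairs. Hence, for $k\le3$, the coefficient of $e^{-3z_3+i\vartheta_k\cdot(z_1,z_2)}$ is
$$b_k\sum_{j\le3,\ j\ne k}\det(\zeta_k,\zeta_j,\zeta_{j+4})^2|b_j|^2.$$
When $k$ is the index of the second largest modulus, this has modulus at least $c\alpha^2\beta$.

The functions $\det M_b/(\alpha^2\beta)$ thus lie in a fixed finite-dimensional space of real-analytic functions, and their norms are bounded below. A nonzero analytic function has a null zero set. By compactness of the unit sphere of that space, there is $\gamma'=\gamma'(\eta)>0$ such that $|\det M_b|>\gamma'\alpha^2\beta$ outside a set of measure at most $\eta$. For small $\gamma$, we then have $|\det M'|\ge\gamma'\alpha^2\beta/2$.

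Write $M'=M^0+O(\beta)$, where $M^0$ is the sum of the largest conjugate pair of terms. The matrix $M^0$ is symmetric and annihilates a horizontal unit vector $\vartheta^\perp$. Its adjugate is therefore a multiple of $\vartheta^\perp\otimes\vartheta^\perp$, and annihilates $e_3$. It follows that $|\operatorname{adj}(M')e_3|\le C\alpha\beta$. Cramer's rule completes the proof. ∎

### Step 2. Approximate solutions

We treat two cases together. For $k\ge2$, let
$$\ell_k=\frac1k\quad\text{(case I)},\qquad\ell_k=\frac1{k\log^2k}\quad\text{(case II)}.$$
Starting from $y_2=0$ and $\xi_2=d_2=1$, define
$$y_{k+1}=y_k+\ell_k,\qquad\xi_{k+1}=\xi_k+\ell_k^{-1},\qquad d_{k+1}=d_ke^{y_k/\ell_k}.$$
Then $\xi_k\ell_k\asymp k$. The limit $y_*=\lim y_k$ is infinite in case I and finite in case II. Put
$$Y_k=\frac{y-y_k}{\ell_k},\qquad W_{k,j}=d_ke^{\xi_k\zeta_j\cdot x},\qquad\delta_k=k^{-1/10}.$$

We work on the layers
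$$S_k=\Big\{\frac{y_{k-1}+y_k}2\le y<\frac{y_k+y_{k+1}}2\Big\}\subset\{|Y_k|<0.6\},\qquad k\ge k_0,$$
where $k_0$ is large. Constants below are independent of $k$ and $k_0$. On $S_k$, let $\mu=\xi_k^3d_ke^{-\xi_ky}$. We have
$$d_{k+1}e^{-\xi_{k+1}y}=d_ke^{-\xi_ky}e^{-Y_k}.\tag{4.2}$$
In particular, $-\log(d_ke^{-\xi_ky_k})$ has increments $\xi_k\ell_k+1\asymp k$. Hence
$$-\log\mu\asymp k^2\quad\text{on }S_k.\tag{4.3}$$

Fix $\chi\in C_c^\infty(-0.9,0.9)$ with $0\le\chi\le1$ and $\chi=1$ on $[-0.6,0.6]$. Let $j(k)=1$ for odd $k$ and $j(k)=3$ for even $k$. On $S_k$ we have $\chi(Y_k)=1$, and $\chi(Y_l)=0$ for $|l-k|\ge2$. By (4.2), the derivatives of order $m\ge0$ of $W_{k\pm1,j}/W_{k,j}$ are $O(\ell_k^{-m})$ there.

**Case I.** Set
$$U=2\operatorname{Re}\sum_l\chi(Y_l)\big(W_{l,j(l)}+W_{l,j(l)-1}\big).$$

**Case II.** Let $w_k=x_1/\ell_k+iY_k$ and $\Pi=\pi+2\pi\mathbb Z$, and consider
$$f=W_{2,0}\prod_{l\ge2}(1+e^{-iw_l})^{-1}.$$
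If $|Y_k|\le0.7$ and $l\ne k$, then $|Y_l|\ge c\min(l,|l-k|)$, because $\ell_l$ decreases and $\ell_{2l}\ge\ell_l/8$. The product therefore defines a meromorphic function of $x_1+iy$ in $\{y<y_*\}$. Since $W_{l+1,0}=e^{iw_l}W_{l,0}$,
$$f=\frac{W_{k,0}\,f_k}{1+e^{-iw_k}},\qquad\frac1{f_k}=\prod_{l<k}(1+e^{iw_l})\prod_{l>k}(1+e^{-iw_l}).$$
The exponentials in the last two products have moduli $e^{-|Y_l|}$. These are bounded away from one and have bounded sum. So $f_k$ is holomorphic, with $|f_k|\asymp1$, on $|Y_k|<0.7$. By Cauchy's estimates, its derivatives in $w_k$ are bounded on $S_k$.

We remove the poles of $f$ and cover them by waves oscillating in $x_2$. On $S_k$, with $\delta=\delta_k$, set
$$b_0=\Big(1-\chi\Big(\frac{\operatorname{dist}(w_k,\Pi)}\delta\Big)\Big)\frac f{W_{k,0}},$$
$$q=\chi(2Y_k)\,\chi\Big(\frac{\operatorname{dist}(x_1/\ell_k,\Pi)}{2\delta}\Big),\qquad b_2=q\,\big(\delta^{-3\chi(3Y_k)}-1\big),$$
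$$U=2\operatorname{Re}\Big(b_0W_{k,0}+b_2W_{k,2}+\sum_l\delta_l\chi(Y_l)W_{l,j(l)}\Big).$$
Near $\partial S_k$ we have $q=b_2=0$ and $b_0W_{k,0}=f$. Thus $U$ is smooth across the interfaces.

**Bounds on the amplitudes.** In both cases, $U=2\operatorname{Re}\sum_{j=0}^3b_jW_{k,j}$ on $S_k$, with smooth amplitudes $b_j$. Let $\alpha(x)\ge\beta(x)$ be their two largest moduli. Put
$$\Theta=1\quad\text{(case I)},\qquad\Theta=(\delta_k+q+b_2)\log^2k\quad\text{(case II)}.$$
We claim that, for $0\le m\le4$,
$$|\nabla^mb_j|\le C\delta_k^{-7}\ell_k^{-m},\qquad\beta\ge\delta_k,\qquad|(\zeta_j\cdot\nabla)^2b_j|\le C\ell_k^{-2}\Theta,\tag{4.4}$$
and that
$$\alpha\ge1\quad\text{(case I)},\qquad\alpha\ge c(1+b_2)\quad\text{(case II)}.\tag{4.5}$$

In case I, two amplitudes equal one and all derivatives of order $m$ are $O(\ell_k^{-m})$. This proves the claim.

In case II, the derivatives of order $m$ are $O(\delta^{-1-m}\ell_k^{-m})$ for $b_0$, $O(\delta^{-3-m}\ell_k^{-m})$ for $b_2$, and $O(\delta\ell_k^{-m})$ for $b_1,b_3$. Outside the disks $\operatorname{dist}(w_k,\Pi)<\delta$ we have $|b_0|\ge c$. Inside them, $q=1$ and $q+b_2=\delta^{-3}$. Together with $b_{j(k)}=\delta$, this proves (4.5) and the first two bounds in (4.4), as well as the third for $j=1,3$.

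The operator $\zeta_0\cdot\nabla=i(\partial_1+i\partial_y)$ annihilates holomorphic functions. Thus $(\zeta_0\cdot\nabla)^2b_0$ is supported in the disks, where it is $O(\ell_k^{-2}\delta^{-3})=O(\ell_k^{-2}(q+b_2))$.

The operator $\zeta_2\cdot\nabla=i\partial_2-\partial_y$ **does not differentiate the narrow cutoff in $x_1$**. Also $\chi(2Y_k)=1$ on the support of $\chi(3Y_k)$. Therefore
$$|(\zeta_2\cdot\nabla)^2b_2|\le C\ell_k^{-2}(\log^2k)\,q\,\delta^{-3\chi(3Y_k)}=C\ell_k^{-2}(\log^2k)(q+b_2).$$
This proves the claim.

**Consequences.** We have
$$\Delta^2(b_jW_{k,j})=W_{k,j}(2\xi_k\zeta_j\cdot\nabla+\Delta)^2b_j,\qquad\frac{\delta_k^{-7}}{\xi_k\ell_k}\le C\delta_k^3.$$
So (4.4) gives
$$|\Delta^2U|\le C\rho,\qquad\rho:=\frac{\mu\,\Theta}{\xi_k\ell_k^2}\quad\text{on }S_k.\tag{4.6}$$
The functions $\mu$, $\Theta$ and $\rho$ change by at most a bounded factor over distances $2/\xi_k$, also across interfaces. For $\mu$ this follows from (4.2). For $\Theta$ in case II, use $|\nabla(q+b_2)|/\xi_k\le C\delta_k^3$ and the vanishing of $q,b_2$ near the interfaces.

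Partition each $S_k$ into congruent boxes with sides between $1/(2\xi_k)$ and $1/\xi_k$. On a box with center $x^0$, put $z=\xi_k(x-x^0)\in\mathbb B_1$. Since $\nabla\mathcal VW_{k,j}=-\xi_k^3W_{k,j}\,\zeta_j\otimes\zeta_j$, the first bound in (4.4) gives
$$-\frac{\nabla\mathcal VU(x)}{\mu(x^0)}=M_{b^0}(z)+O(\delta_k^3),\tag{4.7}$$
where $b^0$ is a constant vector with $|b_j^0|=|b_j(x^0)|$.

### Step 3. Correction to an exact solution

Let $Z$ be the union over all boxes of the exceptional sets from Lemma 8, with $\eta\le1/16$ to be chosen. Then $Z$ occupies at most half of each box. Write $\xi(x)=\xi_k$ on $S_k$. For $g$ vanishing outside $Z$, define
$$\mathcal Tg(x)=-\frac1{8\pi}\int|x-x'|\,\chi\big(\xi(x')|x-x'|\big)\,g(x')\,dx'.$$
The function $-|x|/(8\pi)$ is a fundamental solution of $\Delta^2$. Hence $\Delta^2\mathcal Tg=g+\mathcal Rg$, where the kernel of $\mathcal R$ is bounded by $C\xi(x')^3$ and supported in $|x-x'|<1/\xi(x')$.

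A ball of radius $2/\xi_k$ centered in $S_k$ meets boundedly many boxes. It therefore meets $Z$ in measure at most $C\eta\xi_k^{-3}$. Consequently, $|g|\le\rho\mathbf 1_Z$ implies
$$|\mathcal Rg|\le C\eta\rho,\qquad|\nabla^m\mathcal Tg|\le C\xi^{m-4}\rho\quad(0\le m\le3).\tag{4.8}$$
For the second bound, note that the $m$th derivatives of the kernel of $\mathcal T$ are $O(|x-x'|^{1-m})$, which is locally integrable.

Fix $\eta$ so that $C\eta\le1/2$. This also fixes $\gamma$. By (4.6) and a Neumann series, the equation
$$g=-\mathbf 1_Z(\Delta^2U+\mathcal Rg)$$
has a solution with $|g|\le C\rho$. On $\{y_{k_0}<y<y_*\}$, put $\widetilde U=U+\mathcal Tg$, $v=\mathcal V\widetilde U$ and $p=\partial_y\Delta\widetilde U$. Then
$$\Delta^2\widetilde U=\mathbf 1_{Z^c}(\Delta^2U+\mathcal Rg),\qquad|\Delta^2\widetilde U|\le C\rho\,\mathbf 1_{Z^c}.$$
By elliptic regularity, $\widetilde U\in W^{4,r}_{loc}$ for every $r<\infty$. In particular, $\widetilde U\in C^3$.

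By (4.8),
$$|\nabla^3\mathcal Tg|/\mu\le C\Theta/k^2\le C\delta_k^3.$$
So (4.7) also holds for $\widetilde U$. Take $k_0$ so large that its error term is at most $\gamma\delta_k\le\gamma\beta(x^0)$. Lemma 8 shows that $\nabla v$ is invertible off $Z$. Since $\mu$ and $\alpha$ are comparable on each box to their values at its center,
$$|(\nabla v)^{-1}e_3|\le\frac C{\mu\alpha}\quad\text{off }Z.$$

Define $A=-(\Delta^2\widetilde U)(\nabla v)^{-1}e_3$ off $Z$, and $A=0$ on $Z$. Then (4.1) holds almost everywhere for $\widetilde U$. Thus $(v,p)$ is a stationary solution of (1.1) with $B=F=0$. On $S_k$ we have
$$|A|\le\frac{C\,\Theta}{\xi_k\ell_k^2\,\alpha},\tag{4.9}$$
$$\sum_{m\le3}|\nabla^m\widetilde U|+|\Delta^2\widetilde U|\le Ck\mu,\qquad|\nabla v|\ge c\mu\ \text{ off }Z.\tag{4.10}$$

### Step 4. Nonuniqueness

In case II, $(\xi_k\ell_k^2)^{-1}\asymp\log^2k$. By (4.5) and (4.9),
$$|A|\le C(\log k)^4\big(\delta_k+\mathbf 1_{\{q\ne0\}}\big)\quad\text{on }S_k.$$
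Fix $R\ge1$. Within $S_k\cap\{|x_1|,|x_2|<R\}$, the set $\{q\ne0\}$ has measure at most $CR^2\ell_k\delta_k$. Hence, for $1\le r<\infty$,
$$\int_{|x_1|,|x_2|<R}|A|^r\le C_rR^2\sum_kk^{-11/10}(\log k)^{4r}<\infty.$$

By (4.3) and (4.10), all derivatives of $\widetilde U$ of order at most three tend to zero uniformly as $y\uparrow y_*$. Extend $\widetilde U$ and $A$ by zero to $y\ge y_*$. The extension of $\widetilde U$ is $C^3$. Since $\nabla\Delta\widetilde U$ is continuous across $y=y_*$, the distribution $\Delta^2\widetilde U$ has no singular part there, and it is bounded. Thus $\widetilde U\in W^{4,r}_{loc}(\{y>y_{k_0}\})$ for all $r<\infty$.

The resulting solution vanishes for $y\ge y_*$. By (4.10), it does not vanish identically near any point of the plane $y=y_*$. The stationary system is invariant under rigid motions and the scaling
$$(v,p,A)\mapsto\big(v(\kappa x),\,\kappa p(\kappa x),\,\kappa A(\kappa x)\big).\tag{4.11}$$
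Using these, we arrange that $\{y>y_*\}$ becomes $H$ and that the solution is defined near $\overline\Omega$. This proves (a).

### Step 5. Optimality of the exponent

In case I, $A$ is bounded by (4.5) and (4.9), and $y_k=\log k+O(1)$. By (4.3) and (4.10), for large $y$,
$$|v|+|\nabla v|+|p|\le\exp(-ce^{2y}),$$
while $|\nabla v|\ge\exp(-Ce^{2y})$ on at least half of each box.

By the hypothesis of (b), we can choose coordinates so that $\Gamma\subset\{y>y_\Gamma\}$ for some $y_\Gamma>0$, while $\Omega_0$ contains a ball in $\{y<0\}$. Put $\kappa=K/(1+\|A\|_\infty)$ and $v_h(x)=v(\kappa x+he_3)$. For large $h$, this is a solution in $\Omega$ whose drift is bounded by $K$, by (4.11).

Let $G_h$ be the size of its data. For all sufficiently large $h$,
$$N(v_h;Q)+G_h\le1,\qquad N(v_h;\Omega_0\times E)\ge\exp(-C'e^{2h}),\qquad G_h\le\exp(-c'e^{2h+2\kappa y_\Gamma}),$$
where $C',c'>0$ do not depend on $K$. Insert these bounds in the assumed inequality, take logarithms, divide by $e^{2h}$, and let $h\to\infty$. We obtain
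$$\theta\le(C'/c')\,e^{-2\kappa y_\Gamma}.$$
Since $\kappa$ is a fixed multiple of $K$, this proves (b). ∎
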